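\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\vf}{\varphi}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rs}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Oblique boundary feedback stabilization\\ of the Oseen--Stokes system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Barbu's theorem on the stabilization of the Oseen--Stokes system, in dimensions $2$ and $3$, by a boundary feedback $u=\eta\sum_{j=1}^N\mu_j\ip{Y}{\vf_j^*}(\phi_j+\alpha\vec n)$, where $\alpha$ is any function with zero mean. The proof locates the eigenvectors of the adjoint closed loop operator and needs no Dirichlet map. The statement printed in the 2011 preprint is false, as an example shows. We prove it after correcting the coefficients of the tangential fields $\phi_j$. The gains, the condition on them and the conclusion are unchanged, and the semisimplicity hypothesis is removed.
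\end{abstract}

\section{Introduction}

Let $\cO\subset\mathbb R^d$, $d=2,3$, be a bounded domain with smooth boundary and outward unit normal $\vec n$. We study the Oseen--Stokes system
\begin{equation}\label{sys}
\begin{array}{ll}
\pp_tY-\nu\Delta Y+(Y\cdot\nabla)a+(b\cdot\nabla)Y=\nabla p&\text{in }(0,\infty)\times\cO,\\[1mm]
\nabla\cdot Y=0&\text{in }(0,\infty)\times\cO,\\[1mm]
Y=u&\text{on }(0,\infty)\times\pp\cO,
\end{array}
\end{equation}
where $\nu>0$ and the real fields $a,b\in(C^2(\overline\cO))^d$ are divergence free. The main theorem of Barbu \cite[Theorem 2.1]{B} asserts that \eqref{sys} is exponentially stabilized by an explicit feedback
\begin{equation}\label{fb}
u=\eta\sum_{j=1}^N\mu_j\Big(\int_\cO Y\cdot\overline{\vf_j^*}\,dx\Big)(\phi_j+\alpha\vec n).
\end{equation}
The $\vf_j^*$ are the unstable adjoint eigenfunctions, the $\phi_j$ are linear combinations of their normal derivatives, and $\alpha$ is any continuous function such that
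\begin{equation}\label{flux}
\int_{\pp\cO}\alpha\,dS=0.
\end{equation}

With the coefficients of $\phi_j$ printed in \cite{B}, this assertion is false. Two terms are lost in the argument given there. The Dirichlet map $D$ is defined for the operator shifted by a constant $k$, but the resulting term $kDu$ is absent from \cite[(3.1)]{B}. Also, the Green formula \cite[(3.7)]{B} omits the adjoint pressure, which acts on the normal component of $u$. Each omission leads to a counterexample, so a correction cannot be avoided. We change only the coefficients of $\phi_j$, and Theorem \ref{t1} then gives the whole assertion, for every $\alpha$ and all the parameters allowed in \cite{B}. Theorem \ref{t2} determines when the uncorrected controller works. These comments concern the arXiv text; we have not compared it with the journal version.

The argument of \cite{B} lifts $u$ by a stationary Oseen problem, passes to the unknown $z=Y-Du$, and rewrites the feedback in terms of $z$. The equation for $z$, which contains $du/dt$, is then split into a stable and an unstable part, and the two parts are estimated separately. The same scheme is used in later work on explicit feedbacks, for instance \cite{M}. We replace these steps by one observation. The adjoint of the closed loop operator differs from the adjoint Oseen--Stokes operator by a map with values in $X=\operatorname{span}\{\vf_j^*\}$. Hence all its unstable eigenvectors lie in $X$, and on $X$ it is a triangular matrix. Existence and uniqueness come from the same argument. The only semigroup result used is the textbook one that is already needed for the uncontrolled system.

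Several ingredients are known. The reduction of parabolic stabilization to finitely many modes goes back to Triggiani \cite{T}. For Navier--Stokes boundary control it was developed, among others, by Raymond and Thevenet \cite{RT} and by Badra and Takahashi \cite{BT1,BT2}. They obtain other stabilizing feedbacks, without semisimplicity and without the independence hypothesis (H2) below. Our treatment of nontangential boundary data, including the role of the adjoint pressure, follows Raymond \cite{R}. The device of viewing the adjoint closed loop operator as a perturbation with unchanged domain is also known; see Lasiecka, Priyasad and Triggiani \cite[Section 3]{LPT}. We use no result of these papers or of \cite{B}.

The results are stated in Section 2 and proved in Section 3. Section 4 contains the counterexample and is not needed for the proofs.

\section{The main result}

\subsection{Notation}

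All function spaces are complex. We write $\ip\cdot\cdot$ and $|\cdot|$ for the scalar product and norm of $(L^2(\cO))^d$, and $(\cdot,\cdot)$ for the scalar product of $(L^2(\pp\cO))^d$. Let $\Pi$ be the orthogonal projector onto
$$H=\{y\in(L^2(\cO))^d;\ \nabla\cdot y=0,\ y\cdot\vec n=0\text{ on }\pp\cO\}.$$
Its kernel is $\nabla H^1(\cO)$. The Stokes operator $A=-\nu\Pi\Delta$, with domain $D(A)=(H^2(\cO)\cap H^1_0(\cO))^d\cap H$, is positive and self-adjoint, and its graph norm is equivalent to the $H^2$ norm \cite{Te}. We use the following standard fact.

\begin{itemize}
\item[(S)] {\it Let $K:D(A)\to H$ be compact and let $G=A+K$, $D(G)=D(A)$. Then $-G$ generates an analytic $C_0$-semigroup and $G$ has compact resolvent. The norm $\|e^{-tG}\|$ decays exponentially if and only if every eigenvalue of $G$ has positive real part.}
\end{itemize}
See \cite[Corollaries III.2.17 and IV.3.12]{EN}. The resolvent is compact because $D(A)$ is compactly embedded in $H$.

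Put
$$\cL y=-\nu\Delta y+(y\cdot\nabla)a+(b\cdot\nabla)y,\qquad
\cL^*\psi=-\nu\Delta\psi+\sum_{l=1}^d\psi_l\nabla a_l-(b\cdot\nabla)\psi.$$
The operator $\cA=\Pi\cL$ and its adjoint $\cA^*=\Pi\cL^*$ have domain $D(A)$. By Rellich's theorem, both are of the type described in (S). So $\cA$ has finitely many eigenvalues $\lambda_1,\dots,\lambda_N$ with $\Rs\lambda_j\le0$, counted with algebraic multiplicity. Let $X$ be the sum of the generalized eigenspaces of $\cA^*$ for $\overline\lambda_1,\dots,\overline\lambda_N$, and let $\vf_1^*,\dots,\vf_N^*$ be a Jordan basis of $X$. Thus
\begin{equation}\label{jordan}
\cA^*\vf_i^*=\sum_{j=1}^N\overline{\Lambda_{ij}}\,\vf_j^*,\qquad\text{with $\Lambda$ triangular and }\Lambda_{ii}=\lambda_i.
\end{equation}
The two hypotheses of \cite{B} are the following; we need only the second.
\begin{itemize}
\item[(H1)] {\it Each of $\lambda_1,\dots,\lambda_N$ is semisimple, that is, $\Lambda$ is diagonal.}
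\item[(H2)] {\it The fields $\pp_n\vf_1^*,\dots,\pp_n\vf_N^*$ are linearly independent in $(L^2(\pp\cO))^d$.}
\end{itemize}

For $\psi\in D(A)$, define the pressure $q_\psi\in H^1(\cO)$, with zero mean, and the boundary field $T\psi$ by
\begin{equation}\label{T}
\cL^*\psi=\cA^*\psi+\nabla q_\psi,\qquad T\psi=\nu\pp_n\psi+q_\psi\vec n.
\end{equation}
By the trace theorem, $T:D(A)\to(L^2(\pp\cO))^d$ is bounded. The field $\pp_n\psi$ is tangential, since $\psi=0$ on $\pp\cO$ gives $\vec n\cdot\pp_n\psi=\nabla\cdot\psi=0$ there.

As $\alpha$ need not be smooth, \eqref{sys} is understood in the usual very weak sense. A {\it solution} is a function $Y\in C([0,\infty);(L^2(\cO))^d)$ such that $\nabla\cdot Y=0$, $Y\cdot\vec n=u\cdot\vec n$ on $\pp\cO$, and
\begin{equation}\label{weak}
\frac d{dt}\ip Y\psi+\ip Y{\cL^*\psi}+\nu(u,\pp_n\psi)=0,\qquad\forall\psi\in D(A).
\end{equation}
This is \eqref{sys} multiplied by $\overline\psi$ and integrated by parts. The gradient part of $Y$ is determined by $u\cdot\vec n$, so the initial datum is $\Pi Y(0)$.

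\subsection{The main stabilization result}

By (H2), the space $\operatorname{span}\{\pp_n\vf_i^*\}_{i=1}^N$ has a unique basis $\chi_1,\dots,\chi_N$ with
\begin{equation}\label{dual}
(\chi_j,\pp_n\vf_i^*)=\delta_{ij}.
\end{equation}
These fields are tangential, and they are found by inverting a Gram matrix. Given $\alpha\in L^2(\pp\cO)$, we set
\begin{equation}\label{mu}
c_j=\int_{\pp\cO}\alpha\,\overline{q_{\vf_j^*}}\,dS,\qquad
\mu_j=\frac{k+\lambda_j}{k+\lambda_j-\nu\eta},
\end{equation}
\begin{equation}\label{phi}
\phi_j=\frac{\lambda_j}{k+\lambda_j}\,\chi_j-\frac1\nu\sum_{l=1}^Nc_l\chi_l.
\end{equation}

\begin{theorem}\label{t1}
Assume {\rm(H2)} and let $\alpha\in L^2(\pp\cO)$ satisfy \eqref{flux}. Let $k,\eta>0$ satisfy
\begin{equation}\label{gain}
(|k+\lambda_j|^2-\eta k\nu)\Rs\lambda_j-\eta\nu\Rs(\lambda_j^2)>0,\qquad j=1,\dots,N.
\end{equation}
Then, for each $y_0\in H$, system \eqref{sys} with the feedback \eqref{fb}, \eqref{mu}, \eqref{phi} has a unique solution with $\Pi Y(0)=y_0$, and
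\begin{equation}\label{decay}
|Y(t)|\le Ce^{-\gamma t}|Y(0)|,\qquad\forall t\ge0,
\end{equation}
where $C,\gamma>0$ do not depend on $y_0$.
\end{theorem}

The left side of \eqref{gain} equals $\Rs[\lambda_j(k+\lambda_j)(k+\overline\lambda_j-\nu\eta)]$. Hence \eqref{gain} says exactly that the denominators in \eqref{mu} and \eqref{phi} are nonzero and that
\begin{equation}\label{gain2}
\Rs(\lambda_j\mu_j)>0,\qquad j=1,\dots,N.
\end{equation}
If $\Rs\lambda_j<0$ for $j\le N$, as assumed in \cite{B}, such parameters exist. Take $k$ so large that $k\Rs\lambda_j+\Rs(\lambda_j^2)<0$ for all $j\le N$, and then take $\eta$ large.

The gains $\mu_j$, condition \eqref{gain} and estimate \eqref{decay} are those of \cite{B}. So are the measurements: they are written there as $\ip{P_NY}{\vf_j^*}$, with $P_N$ the unstable spectral projection of $\cA$, and $P_N^*\vf_j^*=\vf_j^*$. The only change in the controller is that \cite{B} takes $\phi_j=\chi_j$. In \eqref{phi}, the factor in front of $\chi_j$ accounts for the shift by $k$, and the sum accounts for the pressure.

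\begin{remark}\rm
The proof uses only that the $\chi_j$ are square integrable, tangential and satisfy \eqref{dual}. If the $\pp_n\vf_j^*$ are independent on an open set $\Gamma_0\subset\pp\cO$, one may take their dual basis in $(L^2(\Gamma_0))^d$ and extend it by zero. For $\alpha$ vanishing outside $\Gamma_0$, this gives a stabilizing controller that acts only on $\Gamma_0$.
\end{remark}

\subsection{The controller with $\phi_j=\chi_j$}

\begin{theorem}\label{t2}
Assume {\rm(H2)} and \eqref{flux}, and let $k+\lambda_j\ne\nu\eta$ for $j\le N$. The feedback \eqref{fb}, \eqref{mu} with $\phi_j=\chi_j$ yields \eqref{decay} if and only if all eigenvalues of the matrix
\begin{equation}\label{old}
\big(\Lambda_{ij}+\eta\mu_j(\nu\delta_{ij}+c_i)\big)_{i,j=1}^N
\end{equation}
have positive real part. In particular:
\begin{itemize}
\item[\rm(i)] if all $c_i$ vanish, \eqref{decay} holds if and only if $\Rs(\lambda_j+\nu\eta\mu_j)>0$ for all $j\le N$;
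\item[\rm(ii)] if $\nu+\Rs\sum_ic_i>0$, \eqref{decay} holds for all large $\eta$ and all $k\ge k_0(\eta)$.
\end{itemize}
\end{theorem}

The $c_i$ are linear in $\alpha$. So, after a possible change of sign, every $\alpha$ satisfies the hypothesis of (ii), together with all its positive multiples. The normal part of the fields $\chi_j+\alpha\vec n$ can thus be made arbitrarily large while the tangential part stays fixed, which was an aim of \cite{B}. As we recall it, the gain condition in Barbu's later accounts is of the type in (i), and we claim no novelty for that inequality.

\section{Proofs}

\subsection{Proof of Theorem \ref{t1}}

\begin{lemma}\label{l1}
Let $g_1,\dots,g_N\in(L^2(\pp\cO))^d$ satisfy $(g_j,\vec n)=0$. For each $y_0\in H$, system \eqref{sys} with $u=\sum_j\ip Y{\vf_j^*}g_j$ has a unique solution with $\Pi Y(0)=y_0$. Estimate \eqref{decay} holds if and only if all eigenvalues of the matrix
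$$M_{ij}=\Lambda_{ij}+(g_j,T\vf_i^*)$$
have positive real part.
\end{lemma}

\pf Put $y=\Pi Y$, so that $u=\sum_j\ip y{\vf_j^*}g_j$. The conditions $\nabla\cdot Y=0$ and $Y\cdot\vec n=u\cdot\vec n$ mean that $Y=y+\nabla h$, where $\Delta h=0$ and $\pp_nh=u\cdot\vec n$. Since $(u,\vec n)=0$, this Neumann problem determines $\nabla h$ as a bounded linear function of $y$. Hence $|y|\le|Y|\le C|y|$.

We have $\ip Y{\nabla q_\psi}=(u,q_\psi\vec n)$. So, by \eqref{T}, the last two terms of \eqref{weak} add up to $\ip y{\cA^*\psi}+(u,T\psi)$, and \eqref{weak} reads
\begin{equation}\label{G}
\frac d{dt}\ip y\psi+\ip y{G\psi}=0,\qquad\text{where}\quad
G\psi=\cA^*\psi+\sum_{j=1}^N(T\psi,g_j)\,\vf_j^*.
\end{equation}
The sum defines a bounded operator of finite rank from $D(A)$ to $H$, so (S) applies to $G$. The function $y(t)=(e^{-tG})^*y_0$ is continuous and solves \eqref{G}. It is the only continuous solution with $y(0)=y_0$, because for any such solution and any $\psi\in D(A)$ the function $r\mapsto\ip{y(r)}{e^{-(t-r)G}\psi}$ has zero derivative on $[0,t]$. By (S), estimate \eqref{decay} holds if and only if $G$ has no eigenvalue $s$ with $\Rs s\le0$.

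Suppose that $G\psi=s\psi$ and $\Rs s\le0$. By the definition of $G$,
$$(\cA^*-s)\psi\in X,\qquad\text{and so}\qquad\prod_{j=1}^N(\cA^*-\overline\lambda_j)\,(\cA^*-s)\psi=0.$$
Thus $\psi$ is a sum of generalized eigenvectors of $\cA^*$ for eigenvalues with nonpositive real part, that is, $\psi\in X$. It remains to look at $G$ on $X$. By \eqref{jordan}, $G\vf_i^*=\sum_j\overline{M_{ij}}\,\vf_j^*$. So $X$ is invariant under $G$, and the eigenvalues of $G|_X$ are the conjugates of those of $M$.\eop

To prove the theorem, take $g_j=\eta\mu_j(\phi_j+\alpha\vec n)$. Then $(g_j,\vec n)=0$ by \eqref{flux}. Since $\phi_j$ and $\pp_n\vf_i^*$ are tangential, \eqref{dual}--\eqref{phi} give
$$(g_j,T\vf_i^*)=\eta\mu_j\big[\nu(\phi_j,\pp_n\vf_i^*)+c_i\big]
=\frac{\nu\eta\mu_j\lambda_j}{k+\lambda_j}\,\delta_{ij}=\lambda_j(\mu_j-1)\,\delta_{ij}.$$
Hence $M$ is triangular with diagonal entries $\lambda_j\mu_j$. These have positive real part by \eqref{gain2}, and Lemma \ref{l1} applies.\eop

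\begin{remark}\rm
The proof also shows that \eqref{gain} is necessary for \eqref{decay} whenever the controller is defined. Under (H1), the modes $y_j=\ip Y{\vf_j^*}$ satisfy $y_j'+\lambda_j\mu_jy_j=0$, which is the modal equation \cite[(3.12)]{B}. Formula \eqref{phi} is the only choice of $\phi_j$ in $\operatorname{span}\{\pp_n\vf_i^*\}$ that produces these equations.
\end{remark}

\subsection{Proof of Theorem \ref{t2}}

For $g_j=\eta\mu_j(\chi_j+\alpha\vec n)$, the matrix $M$ of Lemma \ref{l1} is \eqref{old}. This proves the criterion and (i). Now let $k\to\infty$, so that $\mu_j\to1$, and then let $\eta\to\infty$. The matrix $\eta^{-1}M$ tends to $(\nu\delta_{ij}+c_i)_{i,j}$, whose eigenvalues are $\nu$, repeated $N-1$ times, and $\nu+\sum_ic_i$. Continuity of the eigenvalues gives (ii).\eop

\section{A counterexample in the ball}

In this section $\cO$ is the unit ball of $\mathbb R^3$, $\nu=1$ and $b=0$.

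\begin{lemma}\label{l2}
There is a smooth divergence free field $a$ for which $N=1$, $\lambda_1<0$, hypotheses {\rm(H1)} and {\rm(H2)} hold, and a real eigenfunction $\vf_1^*$ satisfies $\int_{\pp\cO}x_3\,q_{\vf_1^*}\,dS\ne0$.
\end{lemma}

\pf We first construct a flow with one unstable mode, and then perturb it to create a pressure.

Let $\kappa$ be the first positive zero of the Bessel function $J_{3/2}$. The least eigenvalue of $A$ is $\kappa^2$ \cite[Corollary 20]{RRT}, and it has multiplicity three \cite[Theorem 3]{HMP}. The fields $f(|x|)\,e\times x$, with $e\in\mathbb C^3$ and $f(r)=r^{-3/2}J_{3/2}(\kappa r)$, are eigenfunctions for $\kappa^2$, so they fill the eigenspace. Note that $f'(1)\ne0$.

For $a_0=\tau(-x_1,-x_2,2x_3)$, we have
$$\cL_0y=\cL_0^*y=-\Delta y-\tau y+3\tau y_3e_3,$$
and $\cA_0=\Pi\cL_0$ is self-adjoint. At $\tau=\kappa^2$ it is nonnegative. Its kernel then consists of the first Stokes eigenfunctions with $y_3=0$, which are the multiples of $\vf=f(|x|)\,e_3\times x$. Fix $\tau>\kappa^2$ so close to $\kappa^2$ that the second eigenvalue of $\cA_0$ is still positive. Then $\cL_0\vf=\lambda\vf$ with $\lambda=\kappa^2-\tau<0$, the pressure $q_\vf$ is zero, and $\pp_n\vf=f'(1)\,e_3\times x\not\equiv0$.

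For any coefficient $a$ and any divergence free $w\in(H^2(\cO))^3$, integration by parts gives
\begin{equation}\label{green}
\ip{\cL w}\psi=\ip w{\cA^*\psi}+(w,T\psi),\qquad\forall\psi\in D(A).
\end{equation}
The field $w_0=x_3x+2(1-|x|^2)e_3$ is divergence free and equals $x_3\vec n$ on $\pp\cO$. By \eqref{green}, $\ip{(\cL_0-\lambda)w_0}\vf=0$. The Fredholm alternative therefore provides a real $w\in w_0+D(A)$ such that
$$\Pi(\cL_0-\lambda)w=0,\qquad\ip w\vf=0.$$
The field $v=(w\cdot\nabla)\vf$ is continuous on $\overline\cO$ and equals $f'(1)x_3\,e_3\times x$ on $\pp\cO$. Its circulation is nonzero along the circle $\{|x|=1,\ x_3=1/2\}$, and hence along nearby interior circles. So $v$ is not a gradient, and there is a real divergence free $\zeta\in(C_c^\infty(\cO))^3$ with $\ip v\zeta\ne0$.

Take $a=a_0+\ve\zeta$ with $\ve>0$ small. The corresponding operator $\cA_\ve$ is a real bounded perturbation, of norm $O(\ve)$, of the self-adjoint operator $\cA_0$. By the perturbation theory of simple eigenvalues \cite{K}, we still have $N=1$, with a real simple eigenvalue $\lambda_1=\lambda+O(\ve)$ and a real adjoint eigenfunction $\vf_1^*=\vf+O(\ve)$ in $H$. By the eigenvalue equation, the last estimate also holds in $D(A)$. Thus $\lambda_1<0$, and (H1) and (H2) hold. Finally, \eqref{green} for the perturbed operator gives
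\begin{align*}
\int_{\pp\cO}x_3\,q_{\vf_1^*}\,dS&=\ip{(\cL_\ve-\lambda_1)w}{\vf_1^*}\\
&=(\lambda-\lambda_1)\ip w{\vf_1^*}+\ve\ip{(w\cdot\nabla)\zeta}{\vf_1^*}
=-\ve\ip v\zeta+O(\ve^2),
\end{align*}
which is nonzero for small $\ve$.\eop

This flow satisfies all the spectral hypotheses of \cite[Theorem 2.1]{B}.

\begin{theorem}\label{t3}
For the flow of Lemma {\rm\ref{l2}}, the feedback \eqref{fb}, \eqref{mu} with $\phi_1=\chi_1$ fails to stabilize \eqref{sys} in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\alpha=0$, and $k,\eta>0$ are any numbers satisfying \eqref{gain};
\item[\rm(ii)] $\alpha$ is the real multiple of $x_3$ for which $c_1=-1$, and $k,\eta$ are any numbers for which $\mu_1$ is defined.
\end{itemize}
\end{theorem}

\pf The matrix \eqref{old} is the number $M=\lambda_1+\eta\mu_1(1+c_1)$, and \eqref{G} gives $\ip{Y(t)}{\vf_1^*}=e^{-Mt}\ip{y_0}{\vf_1^*}$. In case (i), \eqref{gain2} forces $\mu_1<0$, so $M<\lambda_1<0$. In case (ii), $M=\lambda_1<0$. In both cases the solution with $y_0=\vf_1^*$ grows exponentially.\eop

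By (i), a correction is needed even for tangential controllers. By (ii), no change in the condition on $k$ and $\eta$ can make the choice $\phi_j=\chi_j$ work for every $\alpha$.

\end{document}
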